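# Spin-flipped polarons in a ferromagnetic spinor Bose-Einstein condensate at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin-1 impurity in a ferromagnetic spin-1 condensate, described by the spinor Fröhlich Hamiltonian, without expanding in any coupling. The $f=0$ polaron is shown to be bound exactly when its bare level lies below a critical value, where it breaks up into an $f=1$ polaron and a magnon. We bound its binding energy and effective mass from both sides and derive their exact critical behavior. The binding energy vanishes quadratically, and the mass tends to that of the $f=1$ polaron plus that of one condensate atom. The sector of the $f=-1$ state binds even where no $f=0$ polaron exists, and it breaks up through a first-order transition. These results hold at all couplings and mass ratios, uniformly as the interaction range goes to zero.

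## I. Introduction

An impurity atom in a Bose-Einstein condensate (BEC) is dressed by the excitations of the gas and forms a Bose polaron [1,2]. The scalar problem is well developed. Its perturbation series is known to third order [3]. Its Fröhlich Hamiltonian has been renormalized [4], has a stable quasiparticle at every coupling [5], and with a cutoff gives a finite mass [6]; see [7] for recent results on related models. Much less is known when spin is involved. Such systems have been treated by variational, numerical and mean-field methods [8], and the exchange of one magnon has been solved exactly in models without phonons [9,10].

Yu and Liu [11] derived the Fröhlich Hamiltonian for a spin-1 impurity of mass $M$ in a ferromagnetic condensate of atoms of mass $m$. They obtained the energies and effective masses $M_f^*$ of the components $f=1,0,-1$ in two approximations. Second-order perturbation theory gave mass splittings of a few percent, and a Landau-Pekar product ansatz gave a self-trapping jump for each component. Neither calculation decides whether the spin-flipped polarons are stable. The level splittings do not enter their energy denominators, and the spin-exchange vertices average to zero in their trial states.

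Our aim is to treat the same Hamiltonian with phonon dressing and spin exchange both kept to all orders. There are three results.

First, the $f=0$ polaron is bound if and only if its bare level $\delta_0$ is below a critical value $\delta_c$. Its energy $E_0$, measured from the breakup threshold, and its mass obey the two-sided bounds (23) and (27).

Second, let $Z$ be the probability of the $f=0$ component. As $\delta_0\uparrow\delta_c$,
$$
E_0\simeq-\frac{(\delta_c-\delta_0)^2}{\mathcal A^2},\qquad Z\simeq\frac{2(\delta_c-\delta_0)}{\mathcal A^2},\qquad M_0^*\to M_1^*+m,\tag{1}
$$
with $\mathcal A$ given in (24). The mass splitting thus reaches one atomic mass, however weak or strong the coupling.

Third, the sector of the $f=-1$ state is bound in a window above $\delta_c$, and its energy meets the threshold with a kink.

Threshold laws of this type are familiar in few-body physics [9,12], and the third result uses Efimov's mechanism, which is also known for magnons in magnets [13]. To our knowledge they have not been established for a polaron dressed by gapless phonons. The difficulty is that no gap separates the polaron from its continuum.

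We overcome this with a cone of coherent states that is preserved by the imaginary-time evolution. The argument draws on Gross's positivity method [14], the vacuum-overlap criterion for ground states [15], coupling estimates for chains with long memory [16], and the corrector method of Kipnis and Varadhan [17], which was applied to polarons in [6].

Section II sets up the model. Section III controls the phonon cloud and treats the $f=1$ polaron. Section IV treats the spin-flipped states, and Sec. V discusses the consequences.

## II. Polaron Hamiltonian

We put $\hbar=1$ and $\int_k=\int d^3k/(2\pi)^3$. The Hamiltonian of Ref. [11], including the impurity levels, is
$$
H=\frac{p^2}{2M}+\sum_f\delta_f|f\rangle\langle f|+\sum_f\int_k\omega_{k,f}b^\dagger_{k,f}b_{k,f}+\sum_f\int_kF_k\big(V_{k,f}b_{k,f}e^{ik\cdot r}+{\rm h.c.}\big).\tag{2}
$$
Let $\epsilon_k=k^2/2m$, let $c$ be the sound velocity, and let $\xi=1/(\sqrt2mc)$ be the healing length. The phonon has $\omega_{k,1}\equiv\omega_k=\sqrt{\epsilon_k(\epsilon_k+2mc^2)}$. The magnon has $\omega_{k,0}=\epsilon_k$, and the quadrupole mode has $\omega_{k,-1}=\epsilon_k+\Delta$ with $\Delta>0$. With $W_k=\epsilon_k/\omega_k$, the vertices are
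$$
V_{k,1}=\sqrt{W_k}\sum_fg_f|f\rangle\langle f|,\quad V_{k,0}=u|0\rangle\langle1|+u'|{-1}\rangle\langle0|,\quad V_{k,-1}=u''|{-1}\rangle\langle1|.
$$
In terms of the density $n_0$ and the constants $\lambda,\beta,\gamma$ of Ref. [11],
$$
(g_1,g_0,g_{-1})=\sqrt{n_0}\,(\lambda+\beta,\ \lambda,\ \lambda-\beta+\tfrac\gamma3),\qquad(u,u',u'')=\sqrt{n_0}\,(\beta,\ \beta-\tfrac\gamma3,\ \tfrac\gamma3).
$$
We assume only that $\beta\neq0$. We set $\delta_1=0$ and leave $\delta_0,\delta_{-1}$ free, since they contain Zeeman shifts as well as mean-field shifts.

The factor $F_k=e^{-k^2\ell^2/2}$ introduces a range $0<\ell\le\xi$. A regulator is needed because the contact model has a logarithmic divergence beyond second order [4]. Below, constants $C$ and errors $o(1)$ may depend on the masses, the couplings, $c$ and $\Delta$, but they are uniform in $\ell$. In estimates, lengths and energies are in units of $\xi$ and $1/(M\xi^2)$.

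The total momentum $P$ is conserved, and so is
$$
L=1-S_z+\int_k\big(b^\dagger_{k,0}b_{k,0}+2b^\dagger_{k,-1}b_{k,-1}\big).
$$
The bare states $f=1,0,-1$ lie in the sectors $L=0,1,2$. A Zeeman gap of the magnon can be removed by subtracting a multiple of $L$.

Each sector is built from the following operators on the phonon Fock space:
$$
h_f(P)=\frac{(P-P_{\rm ph})^2}{2M}+\int_k\omega_kb^\dagger_{k,1}b_{k,1}+g_f\int_kv_k(b_{k,1}+b^\dagger_{k,1})-e_1.\tag{3}
$$
Here $v_k=F_k\sqrt{W_k}$, $P_{\rm ph}$ is the phonon momentum, and $e_f$ is the energy of a scalar polaron at rest with coupling $g_f$. The $f=1$ polaron therefore has energy zero. We show in Sec. III that $h_1(P)\ge0$ for all $P$.

To define the masses, let primes denote $\partial/\partial P_x$ at $P=0$. For a family $B(P)$ with $B(0)\ge0$ and a normalized null vector $\phi$ of $B(0)$, put
$$
D[B]=\langle\phi,B''\phi\rangle-2\langle B'\phi,B(0)^{-1}B'\phi\rangle.\tag{4}
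$$
The effective mass of a ground state of energy $E$ is defined by $1/M^*=D[H-E]$. This is the usual second-order formula in $P$, exact in the couplings, and it implies $M^*\ge M$.

Equivalently, $D[B]/2$ is the infimum over $\theta$ of the coefficient of $P_x^2$ in the expectation of $B(P)$ in $\phi+P_x\theta$. Hence
$$
B(P)\ge\tfrac12D_0P^2+o(P^2)\quad\Longrightarrow\quad\langle\phi,B'\phi\rangle=0\ \text{ and }\ D[B]\ge D_0.\tag{5}
$$

A state with $L=1$ has a component $\phi$ with impurity spin $0$, and components $\chi_k$ with spin $1$ and one magnon. All of them are phonon states. For $E<0$ let $R_k=[h_1(P-k)+\epsilon_k-E]^{-1}$. Completing the square gives
$$
\langle H(P)-E\rangle=\langle\phi,[K(E,P)+\delta_0]\phi\rangle+\int_k\big\|R_k^{-1/2}(\chi_k+uF_kR_k\phi)\big\|^2,\tag{6}
$$
where, with $t_0=2m\ell^2$,
$$
K(E,P)=h_0(P)-E-u^2\int_0^\infty dt\,e^{Et}T_t(P),\qquad T_t(P)=\int_ke^{-(t+t_0)\epsilon_k}e^{-th_1(P-k)}.\tag{7}
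$$
The shift $k\to k+P$ moves the $P$ dependence of $T_t$ into the Gaussian, so
$$
\|\partial_{P_x}^nT_t(P)\|\le C\,(t+t_0)^{(n-3)/2},\qquad n=0,1,2,\tag{8}
$$
with $C=(m/2\pi)^{3/2}$ for $n=0$. In particular $K$ is also defined at $E=0$. We write $T_t=T_t(0)$.

## III. Nonperturbative treatment of the phonon cloud

*Path representation.* Let $\Omega$ be the phonon vacuum and $\Omega_z=\exp(\int_kz_kb^\dagger_{k,1})\Omega$. Then $\langle\Omega_z,\Omega_{z'}\rangle=e^{(z,z')}$ with $(z,z')=\int_k\bar z_kz'_k$. Let $X_t$ be a Brownian motion starting at $0$, with variance $t/M$ per component. The Feynman-Kac formula [15] reads
$$
e^{-th_f(P)}=\mathbb E\big[e^{iP\cdot X_t}U_t\big],\qquad U_t\Omega_z=e^{S+(y,z)}\,\Omega_{z(t)}.\tag{9}
$$
The operator $U_t$ is bounded and, with $g(s)=g_f$,
$$
\begin{aligned}
z_k(t)&=e^{-\omega_kt-ik\cdot X_t}z_k-v_k\int_0^tds\,g(s)\,e^{-\omega_k(t-s)-ik\cdot(X_t-X_s)},\\
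y_k&=-v_k\int_0^tds\,g(s)\,e^{-\omega_ks+ik\cdot X_s},\\
S&=e_1t+\int_{0<s<s'<t}ds\,ds'\,g(s)g(s')\int_kv_k^2\,e^{-\omega_k(s'-s)-ik\cdot(X_{s'}-X_s)}.
\end{aligned}\tag{10}
$$
The action $S$ is real. Integrating over the magnon momentum in (7) gives
$$
T_t(P)=\mathbb E\big[e^{iP\cdot X_t}G_t(X_t)U_t\big],\qquad G_t(X)=\Big[\frac{m}{2\pi(t+t_0)}\Big]^{3/2}e^{-mX^2/2(t+t_0)}>0.\tag{11}
$$

Let $A$ be $h_0(0)$, $h_1(0)$, or $K(E,0)$ with $E\le0$. The last case uses $h_1(P)\ge0$, which follows from the case $A=h_1(0)$. For $K$ we expand $e^{-tA}$ in a Dyson series in the bounded last term of (7). In every case
$$
e^{-tA}\Omega_z=\int d\nu_t\;e^{(y,z)}\,\Omega_{z(\tau)},\tag{12}
$$
where $\nu_t$ is a positive measure on histories that does not depend on $z$. A history is a path of duration $\tau\ge t$ along which $g(s)$ takes the values $g_0$ and $g_1$. A nonzero momentum on any of its segments only inserts a phase.

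*An invariant cone.* Put $g=\max(|g_0|,|g_1|)$ and $\zeta_k=g\sqrt{W_k}/\omega_k$. We need
$$
N=\int_k\zeta_k^2=\frac{g^2m}{\pi^2c},\qquad\sigma(r)=\int_k\zeta_k^2e^{-\omega_kr}\le\frac{C}{(1+r)^2}.\tag{13}
$$
In terms of the dimensionless couplings of Ref. [11], $N=\max(\alpha_0,\alpha_1)(1+m/M)^2/(\sqrt2\pi)$.

Let $\mathcal X$ be the set of amplitudes with $z_{-k}=\bar z_k$ and $|z_k|\le\zeta_k$. Let $\mathcal C$ be the closure of the positive combinations of the $\Omega_z$ with $z\in\mathcal X$. Its linear span is dense because $\zeta_k>0$. By (10), $y\in\mathcal X$, and $z\in\mathcal X$ implies $z(t)\in\mathcal X$. Therefore $U_t$, $T_t$ and $e^{-tA}$ map $\mathcal C$ into itself.

Two normalized coherent states from $\mathcal X$ have overlap $e^{-\|z-z'\|^2/2}\ge e^{-2N}$. The triangle inequality then gives
$$
\langle\chi,\chi'\rangle\ge e^{-2N}\|\chi\|\,\|\chi'\|\qquad(\chi,\chi'\in\mathcal C).\tag{14}
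$$
This has three consequences.

(i) *The bottom $\rho$ of the spectrum of $A$ is an eigenvalue, with a unit eigenvector $\phi\in\mathcal C$.*

Let $\rho'$ be the bottom of the spectral measure of $\Omega$. If there were no atom at $\rho'$, the normalized vectors $e^{-tA}\Omega/\|e^{-tA}\Omega\|$ would become orthogonal to $\Omega$ as $t\to\infty$, contradicting (14). So they converge to an eigenvector $\phi\in\mathcal C$. For any $\chi\in\mathcal C$,
$$
\|e^{-tA}\chi\|\le e^{2N}\langle\phi,e^{-tA}\chi\rangle\le e^{2N}e^{-t\rho'}\|\chi\|.
$$
Since the span of $\mathcal C$ is dense, $\rho=\rho'$.

(ii) *Inserting phases in (12) cannot lower the spectrum.*

If a self-adjoint $\tilde A$ arises in this way, then $\langle\Omega_z,e^{-t\tilde A}\Omega_z\rangle\le\langle\Omega_z,e^{-tA}\Omega_z\rangle\le e^{N-t\rho}$ for all $z\in\mathcal X$. Hence $\tilde A\ge\rho$. In particular $h_1(P)\ge0$.

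(iii) *If $\chi=\chi_+-\chi_-$ is orthogonal to $\phi$ and $\chi_\pm\in\mathcal C$, then*
$$
\langle\chi,e^{-t(A-\rho)}\chi\rangle\le\frac{C\langle\phi,\chi_+\rangle^2}{(1+t)^{3/2}},\qquad\langle\chi,(A-\rho)^{-1}\chi\rangle\le C\langle\phi,\chi_+\rangle^2,\tag{15}
$$
*with the same constant for all the operators $A$.* This estimate takes the place of a spectral gap.

To prove it, normalize $\langle\phi,\chi_\pm\rangle=1$ and define on $\mathcal X$
$$
Y_t^\pm(z)=\frac{\langle\Omega_z,e^{-t(A-\rho)}\chi_\pm\rangle}{\langle\Omega_z,\phi\rangle},\qquad Y_t=Y_t^+-Y_t^-.
$$
Two applications of (14) give $0\le Y_t^\pm\le e^{4N}$.

Call $z,z'\in\mathcal X$ $r$-close if $|z_k-z'_k|\le2\zeta_ke^{-\omega_kr}$. Then $|(z-z',z'')|\le2\sigma(r)$ for all $z''\in\mathcal X$. The overlaps of $\Omega_z$ and $\Omega_{z'}$ with any vector of $\mathcal C$ thus differ by at most a factor $e^{2\sigma(r)}$. It follows that $|Y_t(z)-Y_t(z')|\le C\sigma(r)$ for all $t$.

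By (12), $Y_{t+r}(z)$ is the average of $Y_t(z(\tau))$ over the probability measure
$$
d\pi_z=e^{r\rho}\,e^{(y,z)}\,\frac{\langle\Omega_{z(\tau)},\phi\rangle}{\langle\Omega_z,\phi\rangle}\,d\nu_r.
$$
Each of the three $z$-dependent factors varies by at most $e^{2N}$ over $\mathcal X$, so $\pi_z\ge e^{-6N}\pi_{z'}$ for any $z,z'$. On this common part we use the same history for both starting points, and the two end points are $r$-close by (10). With ${\rm osc}=\sup-\inf$, we obtain
$$
{\rm osc}\,Y_{t+r}\le(1-e^{-6N})\,{\rm osc}\,Y_t+C\sigma(r).
$$
Iterating $n=\lceil2e^{6N}\ln(2+t)\rceil$ times with $r=t/n$ gives ${\rm osc}\,Y_t\le C(1+t)^{-2}\ln^2(2+t)$.

Both numbers $\langle\chi_\pm,e^{-t(A-\rho)}\chi\rangle$ are limits of averages of $Y_t$, so they differ by at most ${\rm osc}\,Y_t$. This proves the first bound in (15), and integration over $t$ proves the second.

The vectors $\chi_+-\langle\phi,\chi_+\rangle\phi$ span a dense subspace of $\phi^\perp$, so (15) also shows that $\phi$ is nondegenerate.

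*Mass of the $f=1$ polaron.* Let $\psi\in\mathcal C$ be the ground state of $h=h_1(0)$. We need an upper bound on its mass that is independent of $\ell$. Bounds of this type are known [6,18], and we derive one in a form that extends to $f=0$.

For a velocity $w$ with $|w|<c$,
$$
h_f(P)=w\cdot P-\tfrac12Mw^2+\tilde h_f(P-Mw),\tag{16}
$$
where $\tilde h_f$ has $\omega_k$ replaced by $\omega_k-w\cdot k$. After symmetrizing in $k$, this replacement raises ${\rm Re}\,S$ by at most $t\,\Gamma(w)$, where
$$
\Gamma(w)=g^2\int_kW_k\int_0^\infty ds\,e^{-\omega_ks}[\cosh(s\,w\cdot k)-1]=\frac{\pi mN}{6}w^2+O(w^4).
$$
The remaining factors in $\langle\Omega_z,U_t\Omega_z\rangle$ stay bounded in $t$, so $\tilde h_1\ge-\Gamma(w)$ as in (ii). Choosing $w=P/(M+\pi mN/3)$ and using (5), we find
$$
M\le M_1^*\le M+\tfrac\pi3mN.\tag{17}
$$

*Long-time propagation.* We next show that, for fixed $s>0$ and $k\to0$,
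$$
k^2\big\langle\chi,[h_1(k)+sk^2]^{-1}\chi\big\rangle=\frac{\langle\psi,\chi\rangle^2}{s+1/(2M_1^*)}+o(1),\tag{18}
$$
uniformly over unit vectors $\chi\in\mathcal C$.

By rotation invariance we may take $k$ along $x$ and write $h_1(k)=h+kJ+k^2/2M$. Positivity gives $\pm J\le h+1/(2M)$ and $\langle\psi,J\psi\rangle=0$. Jensen's inequality then gives
$$
\langle\psi,e^{-th_1(k)}\psi\rangle\ge e^{-tk^2/2M}.\tag{19}
$$

Let $\nu$ be the spectral measure of $h$ in the vector $J\psi$, so that $\int\nu(dx)/x=1/(2M)-1/(2M_1^*)$. Differentiating (9) at $t=1$ gives
$$
i\,h^{-1}(1-e^{-h})J\psi=\mathbb E[X_{1,x}U_1]\psi.
$$
Splitting $X_{1,x}$ by its sign writes the right side as $\chi_+-\chi_-$ with $\chi_\pm\in\mathcal C$. Under the probability weight $\langle\psi,U_1\psi\rangle$, the second moment of $X_{1,x}$ is at most $1/M$ by (19). Thus $\langle\psi,\chi_+\rangle\le M^{-1/2}$, and (15) with $t=1/r$ yields
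$$
\nu([0,r])\le Cr^{3/2}\qquad(r\le1).
$$

Now put $\eta=k^2[h_1(k)+sk^2]^{-1}\chi$, so that $\|\eta\|\le1/s$. The identity $h=2h_1(k)-h_1(2k)+k^2/M$ gives $\|h^{1/2}\eta\|\le Ck$.

Splitting the real and imaginary parts of the phase in (9) by sign writes $\eta$ as a combination of four vectors of $\mathcal C$. Each has overlap at most $1/s$ with $\psi$. By (15), the part $\eta^\perp$ orthogonal to $\psi$ satisfies
$$
\|\eta^\perp\|^2\le\|h^{-1/2}\eta^\perp\|\,\|h^{1/2}\eta\|\le Ck.
$$

We test the equation for $\eta$ against $\psi+k\theta$, where $\theta=-(h+r)^{-1}J\psi$:
$$
\langle\psi+k\theta,\chi\rangle=\frac1k\langle h\theta+J\psi,\eta\rangle+\langle\theta,J\eta\rangle+\Big(s+\frac1{2M}\Big)\langle\psi+k\theta,\eta\rangle.
$$
The bound on $\nu$ gives $\|h^{-1/2}(h\theta+J\psi)\|\le Cr^{1/4}$, so the first term is $O(r^{1/4})$. It also gives $\langle\theta,J\psi\rangle=-\int\nu(dx)/x+O(r^{1/2})$. The form bound on $J$ gives $|\langle\theta,J\eta^\perp\rangle|\le C\sqrt{k/r}$.

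Letting $k\to0$ and then $r\to0$, we obtain $\langle\psi,\chi\rangle=[s+1/(2M_1^*)]\langle\psi,\eta\rangle+o(1)$. Since $\eta^\perp\to0$, this proves (18).

The left side of (18) is the Stieltjes transform of the spectral measure of $h_1(k)/k^2$ in $\chi$. Along any sequence on which $M_1^*$ and $\langle\psi,\chi\rangle$ converge, this measure therefore converges vaguely to a point mass. At fixed $tk^2>0$ it follows that
$$
\langle\chi,e^{-th_1(k)}\chi\rangle=\langle\psi,\chi\rangle^2e^{-tk^2/2M_1^*}+o(1).
$$

We insert this in (7), rescale $k$ by $\sqrt t$, and use dominated convergence. Let $\mu_*=mM_1^*/(m+M_1^*)$. As $t\to\infty$ at fixed $\sqrt t\,P$,
$$
\begin{aligned}
t^{3/2}\langle\chi,T_t(P)\chi\rangle&=\langle\psi,\chi\rangle^2\Big(\frac{\mu_*}{2\pi}\Big)^{3/2}e^{-tP^2/2(M_1^*+m)}+o(1),\\
-t^{1/2}\langle\chi,T_t''\chi\rangle&=\langle\psi,\chi\rangle^2\Big(\frac{\mu_*}{2\pi}\Big)^{3/2}\frac1{M_1^*+m}+o(1).
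\end{aligned}\tag{20}
$$
In the second line the derivatives act on the Gaussian as in (8), and we used $1/m-\mu_*/m^2=1/(M_1^*+m)$.

## IV. Polaron energy and effective mass of the spin-flipped states

*Energy of the $f=0$ polaron.* Let $\rho(E)$ and $\phi_E\in\mathcal C$ be the lowest eigenvalue and the eigenvector of $K(E,0)$. Define
$$
\delta_c=-\rho(0),\qquad\phi_c=\phi_{E=0}.
$$
For $E=-\kappa^2$,
$$
K(E,0)-K(0,0)=\kappa^2+u^2\int_0^\infty dt\,(1-e^{-\kappa^2t})\,T_t.\tag{21}
$$
Thus $\rho$ is continuous and increases strictly to infinity with $\kappa$. By the variational principle, $\rho(E)-\rho(0)$ lies between the expectations of (21) in $\phi_E$ and in $\phi_c$.

For a unit vector $\chi\in\mathcal C$, (14) gives
$$
\langle\chi,T_t\chi\rangle\ge e^{-2N}\|T_t\chi\|\ge e^{-2N}\langle T_t\psi,\chi\rangle\ge e^{-4N}\langle\psi,T_t\psi\rangle.
$$
With (19), (8) and $\mu=mM/(m+M)$, this becomes
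$$
e^{-4N}\int_ke^{-k^2\ell^2-tk^2/2\mu}\le\langle\chi,T_t\chi\rangle\le\Big(\frac m{2\pi t}\Big)^{3/2}.\tag{22}
$$

Suppose first that $\delta_0\ge\delta_c$. Then (6) and (ii) give $H(P)\ge0$. The bottom of the sector is zero, the energy of an $f=1$ polaron and a magnon at rest.

Zero is not an eigenvalue of $H(0)$. An eigenvector would have $\chi_k=-uF_kR_k\phi$ and $[K(0,0)+\delta_0]\phi=0$, which requires $\delta_0=\delta_c$ and $\phi\propto\phi_c$. But then $\int_k\|\chi_k\|^2=u^2\int dt\,t\langle\phi,T_t\phi\rangle$ diverges by (22).

Suppose next that $\delta_0<\delta_c$. The equation $\rho(E_0)=-\delta_0$ has exactly one solution $E_0=-\kappa^2<0$. By (6), it is the energy of a nondegenerate ground state of the sector, the $f=0$ polaron. Inserting (22) in (21) gives, at every coupling and every $\delta_0<\delta_c$,
$$
\kappa^2+e^{-4N}e^{x^2}{\rm erfc}(x)\,\frac{u^2\mu^{3/2}}{\sqrt2\pi}\,\kappa\;\le\;\delta_c-\delta_0\;\le\;\kappa^2+\frac{u^2m^{3/2}}{\sqrt2\pi}\,\kappa.\tag{23}
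$$
Here $x=\sqrt{2\mu}\,\kappa\ell$, and the factor $e^{x^2}{\rm erfc}(x)$ tends to one in the contact limit.

We now let $\delta_0\uparrow\delta_c$, which by (23) means $\kappa\to0$. Since (21) is positive,
$$
\langle\phi_E,[K(0,0)-\rho(0)]\phi_E\rangle\le\rho(E)-\rho(0)\le C\kappa.
$$
The part of $\phi_E$ orthogonal to $\phi_c$ is a difference of two vectors of $\mathcal C$. By (15) and the Schwarz inequality its norm is $O(\kappa^{1/4})$, so $\phi_E\to\phi_c$.

We can therefore evaluate both expectations of (21) by (20), with (8) supplying a dominating function. The result is
$$
\delta_c-\delta_0=\mathcal A\kappa\,[1+o(1)],\qquad\mathcal A=\frac{u^2\mu_*^{3/2}}{\sqrt2\pi}\,\mathcal O,\qquad\mathcal O=\langle\psi,\phi_c\rangle^2\in[e^{-4N},1].\tag{24}
$$
From now on $\phi=\phi_{E_0}$. In the same way, the weight of the $f=0$ component satisfies
$$
\frac1Z=1+u^2\int_0^\infty dt\,t\,e^{-\kappa^2t}\langle\phi,T_t\phi\rangle=\frac{\mathcal A}{2\kappa}[1+o(1)].\tag{25}
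$$
These are the first two laws in (1).

*Effective mass of the $f=0$ polaron.* We insert (6) in the variational form of (4). The last term of (6) can be cancelled to order $P^2$ by the choice of the magnon component of $\theta$. With $K=K(E_0,0)$, this leaves
$$
\frac1{M_0^*}=Z\Big[\langle\phi,K''\phi\rangle-2\langle K'\phi,(K+\delta_0)^{-1}K'\phi\rangle\Big].\tag{26}
$$
By (20), the first term in the bracket is
$$
\frac1M-u^2\int_0^\infty dt\,e^{-\kappa^2t}\langle\phi,T_t''\phi\rangle=\frac{\mathcal A}{2\kappa}\,\frac{1+o(1)}{M_1^*+m}.
$$

The second term contains the inverse of a gapless operator, and we must show that it is $o(1/\kappa)$. Write $K'\phi=j_<+j_>$, where $j_>$ comes from $t>1$ in (7).

For $j_<$, let $K_<(P)$ be the operator obtained by keeping $P$ only in $h_0$ and in the terms with $t<1$. By (ii), $K_<(P)+\delta_0\ge0$. Then (5) and (8) show that $j_<\perp\phi$ and
$$
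2\langle j_<,(K+\delta_0)^{-1}j_<\rangle\le\langle\phi,K_<''\phi\rangle\le C.
$$

Since $K'\phi\perp\phi$ for the same reason, $j_>\perp\phi$ too. By (11), $ij_>=\chi_+-\chi_-$ with
$$
\chi_\pm=u^2\int_1^\infty dt\,e^{-\kappa^2t}\,\mathbb E\big[(X_{t,x})_\pm G_t(X_t)U_t\big]\phi\in\mathcal C.
$$
Using $|X|\le\sqrt t+X^2/\sqrt t$ and (8), we find for small $\kappa$
$$
\langle\phi,\chi_+\rangle\le u^2\int_1^\infty dt\,e^{-\kappa^2t}\big(t^{1/2}\|T_t\|+t^{-1/2}\|T_t''\|\big)\le C\ln\frac1\kappa.
$$
By (15), $\langle j_>,(K+\delta_0)^{-1}j_>\rangle\le C\ln^2\kappa$.

The second term in (26) is therefore $O(\ln^2\kappa)$. Together with (25), this proves
$$
M_0^*=M_1^*+m+o(1)\qquad(\delta_0\uparrow\delta_c),
$$
which is the last law in (1).

Away from the transition the mass is bounded by the argument that gave (17). We apply (16) on every segment of a history of $K(E',P)$. The factor $G_t(X)$ becomes $G_t(X+itw)$, whose modulus is at most $G_t(X)e^{tmw^2/2}$. For small $P$ and $w$, choose
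$$
E'=E_0+w\cdot P-\tfrac12(M+m)w^2-\Gamma(w)<0.
$$
Each history is then bounded in modulus by a constant times its weight for $K(E_0,0)$. Hence $K(E',P)+\delta_0\ge0$, and $H(P)\ge E'$ by (6). Optimizing $w$ and using (5) gives, for all $\delta_0<\delta_c$,
$$
M\le M_0^*\le M+m+\tfrac\pi3mN.\tag{27}
$$

*The $f=-1$ state.* Let $E_{-1}(\delta_0,\delta_{-1})$ be the bottom of the sector $L=2$ at $P=0$. It is continuous and nondecreasing in both levels. It is at most zero, the energy of an $f=1$ polaron and two magnons at rest. We call the sector bound when $E_{-1}<0$.

A state has four components:

- $\phi$, with spin $-1$;
- $\chi_k$, with spin $0$ and one magnon;
- $\Theta_k$, with spin $1$ and one quadrupole excitation;
- $\Xi_{kk'}$, with spin $1$ and two magnons.

Put $R_{kk'}=[h_1(-k-k')+\epsilon_k+\epsilon_{k'}-E]^{-1}$. The last three components of the Schrödinger equation at energy $E$ give
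$$
\Theta_k=-u''F_k[h_1(-k)+\epsilon_k+\Delta-E]^{-1}\phi,\qquad\Xi_{kk'}=-\frac u{\sqrt2}R_{kk'}(F_k\chi_{k'}+F_{k'}\chi_k),\tag{28}
$$
$$
[K(E-\epsilon_k,-k)+\delta_0]\chi_k=-u'F_k\phi+u^2F_k\int_{k'}F_{k'}R_{kk'}\chi_{k'}.\tag{29}
$$
At fixed $\ell$, the spin-exchange terms left after eliminating $\Theta$ and $\Xi$ are bounded uniformly in $E<0$, because $\int_kF_k^2$ and $\int_kF_k^2/\epsilon_k$ are finite. So $E_{-1}=0$ when both levels are high enough.

We first show that there is a $d>0$, independent of $\ell$, such that
$$
E_{-1}<0\qquad\text{for all }\delta_0\le\delta_c+d\text{ and all }\delta_{-1}.\tag{30}
$$
Take the trial state with $\phi=\Theta=0$ and $\chi_k=\Phi(k/k_0)\phi_c$, and with $\Xi$ given by (28) at $E=0$. Here $\Phi(q)=q^{-2}$ for $1<q<\Lambda$, and $\Phi=0$ otherwise. The state is normalizable, and its unnormalized energy is
$$
Q=\int_k\big\langle\chi_k,[K(-\epsilon_k,-k)+\delta_0]\chi_k\big\rangle-u^2\int_k\int_{k'}F_kF_{k'}\langle\chi_k,R_{kk'}\chi_{k'}\rangle.
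$$

Set $\delta_0=\delta_c+k_0^2$, let $k_0\to0$, and define $\sin\vartheta=m/(m+M_1^*)$. In the first term we subtract $K(0,0)+\delta_c$, which annihilates $\phi_c$. Only the part even in $k$ contributes. By (8), its time integrand is bounded by $C\min(t^{-3/2},k^2t^{-1/2})$. Hence (20) applies, and the expectation in $\phi_c$ is
$$
\mathcal A\sqrt{\frac{k^2}{2m}+\frac{k^2}{2(M_1^*+m)}}+o(k)=\frac{u^2\mathcal O\mu_*}{2\pi}\,k\cos\vartheta+o(k).
$$
In the second term we use (18), with $\|R_{kk'}\|\le(\epsilon_k+\epsilon_{k'})^{-1}$ as the dominating bound. Altogether,
$$
\frac{Q}{2u^2\mathcal O\mu_*k_0^4}=\frac{\cos\vartheta}{4\pi}\int_qq\,\Phi(q)^2-\int_q\int_{q'}\frac{\Phi(q)\Phi(q')}{q^2+q'^2+2\sin\vartheta\;q\cdot q'}+o(1).
$$
This is the Skorniakov-Ter-Martirosian form [19], with the dressed mass in place of the bare one. Using
$$
\int_{q'}\frac{q'^{-2}}{q^2+q'^2+2\sin\vartheta\;q\cdot q'}=\frac{\vartheta}{4\pi q\sin\vartheta},
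$$
its value for large $\Lambda$ is
$$
\frac{\ln\Lambda}{8\pi^3}\Big(\cos\vartheta-\frac\vartheta{\sin\vartheta}\Big)+O(1).
$$
By (17), $\vartheta$ stays in a compact subset of $(0,\pi/2)$, where the coefficient of $\ln\Lambda$ is strictly negative. Choosing $\Lambda$ large and then $k_0$ small gives $Q<0$. This proves (30) with $d=k_0^2$.

For $\delta_c\le\delta_0\le\delta_c+d$, the $f=1$ polaron thus binds two magnons although it cannot bind one. The binding is Borromean.

We finally determine how this binding ends. By (30), every boundary point of the bound region has $\delta_0\ge\delta_c+d$. Consider a nearby bound point, with $E=E_{-1}<0$ and $\delta_0\ge\delta_c+d/2$. By (ii), the operator on the left of (29) is at least $d/2$. Since $\int_{k'}(\epsilon_k+\epsilon_{k'})^{-2}=m^2/(2\pi k)$, the Schwarz inequality gives
$$
\|\chi_k\|\le C\big(\|\phi\|+k^{-1/2}\|\chi\|\big),\qquad\|\chi\|^2=\int_k\|\chi_k\|^2.
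$$
Using this bound for $k<1$, we obtain from (28)
$$
\|\Xi\|^2\le\frac{u^2m^2}{\pi}\int_k\frac{\|\chi_k\|^2}{k}\le C\big(\|\phi\|^2+\|\chi\|^2\big),\qquad\|\Theta\|^2\le C\|\phi\|^2.
$$
A normalized ground state therefore has spin-flipped weight $\|\phi\|^2+\|\chi\|^2\ge Z_*$. The constant $Z_*>0$ is independent of $\ell$ and of the binding energy.

We need not assume that a ground state exists. For normalized $\Psi_n$ with $(H-E)\Psi_n\to0$, Eqs. (28) and (29) acquire remainders that vanish in norm, because all the resolvents are bounded at fixed $E<0$. The bound on the weight then holds as $n\to\infty$.

We use the $\Psi_n$ as trial states after lowering both levels by $x>0$, and let the bound point approach the boundary. At every boundary point this gives
$$
E_{-1}(\delta_0-x,\delta_{-1}-x)\le-Z_*x,\qquad E_{-1}(\delta_0+x,\delta_{-1}+x)=0,\tag{31}
$$
the second relation by monotonicity. The energy has a kink, so the transition is of first order. The slope is the spin-flipped population, which jumps by at least $Z_*$.

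## V. Discussions and summaries

The position of the $f=0$ transition follows from (7) and (22):
$$
e_1-e_0<\delta_c\le e_1-e_0+u^2I_0,\qquad I_0=\int_k\frac{F_k^2}{\epsilon_k}=\frac{m}{2\pi^{3/2}\ell}.\tag{32}
$$
The critical level depends on $\ell$ and absorbs the ultraviolet divergences. Once $\delta_0$ is measured from it, our results are uniform in $\ell$.

Equation (32) has a consequence for the strong-coupling path of Ref. [11], where the scattering length $a_2^{IB}$ is increased at zero field. Along it $g_0\simeq u\simeq g_1/2$, while $\delta_0=-\sqrt{n_0}\,u$ grows only linearly in magnitude.

At fixed $\ell$ one has $e_f\simeq-g_f^2I$, with $I=\int_kv_k^2/\omega_k$. The lower bound follows by dropping the kinetic energy, and the upper bound from a narrow product state. Hence
$$
\delta_c\le-\tfrac14g_1^2(3I-I_0)+o(g_1^2).
$$
Since $I_0-I\le m/(\sqrt2\pi\xi)$, we have $3I>I_0$ for $\ell\le\xi/4$. For large $a_2^{IB}$ it follows that $\delta_0>\delta_c$, and there is no bound $f=0$ polaron. In that limit the self-trapped $f=0$ state of the product ansatz lies in the continuum of an $f=1$ polaron and a magnon.

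At weak coupling the transition can be approached by tuning $\delta_0$ with a magnetic field, as in heteronuclear spin-mixing experiments [20]. For $^{23}$Na in $^{87}$Rb, $m/M=3.78$ and $\alpha_f\approx0.01$ [11], so $N\approx0.05$. Equations (1) and (17) place the critical mass between $4.78M$ and $5.0M$, while $M_1^*$ is at most about $1.2M$.

The width of the critical region can be estimated by switching off the phonons and taking $\ell\to0$. Then $\delta_c-\delta_0=\kappa^2+\mathcal A\kappa$, as in the Lee model [9], and the width is
$$
\mathcal A^2=\frac{8\pi^2n_0^2a_\beta^4}{\mu},\qquad a_\beta=\frac{a_2^{IB}-a_1^{IB}}2.
$$
This is far too small to observe at the background value $|a_\beta|=2.5$ Bohr radii. It is about $10$ nK for $|a_\beta|=500$ Bohr radii and $n_0=10^{14}\,{\rm cm}^{-3}$. An enhanced spin-exchange interaction is therefore required.

Our results concern the Hamiltonian (2), which omits vertices quadratic in the Bogoliubov operators. Those vertices matter near a scattering resonance. Within the model, we have bounded $M_1^*$, $\mathcal O$ and $\delta_c$ but have not evaluated them in closed form. We have not treated resonances above threshold, or the breakup of the $L=2$ sector into an $f=0$ polaron and a magnon for $\delta_0<\delta_c$.

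In summary, the spinor Fröhlich model has sharp magnon-unbinding transitions at every coupling with nonzero spin exchange. The $f=0$ polaron unbinds continuously, with a mass that stays finite and tends to $M_1^*+m$. The $f=-1$ sector remains bound beyond this point and unbinds discontinuously. The phonon cloud enters the critical laws (1) only through $\delta_c$, $M_1^*$ and the overlap $\mathcal O$.

## References

[1] M.-G. Hu et al., Phys. Rev. Lett. **117**, 055301 (2016); N. B. Jørgensen et al., Phys. Rev. Lett. **117**, 055302 (2016).

[2] F. Grusdt, N. Mostaan, E. Demler, and L. A. Peña Ardila, Rep. Prog. Phys. **88**, 066401 (2025).

[3] R. S. Christensen, J. Levinsen, and G. M. Bruun, Phys. Rev. Lett. **115**, 160401 (2015).

[4] F. Grusdt, Y. E. Shchadilova, A. N. Rubtsov, and E. Demler, Sci. Rep. **5**, 12124 (2015); J. Lampart, arXiv:1909.02430.

[5] B. Hinrichs and J. Lampart, arXiv:2311.05361.

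[6] V. Betz and H. Spohn, Probab. Theory Relat. Fields **131**, 459 (2005). See also C. Mukherjee, Ann. Appl. Probab. **32**, 2028 (2022).

[7] S. Polzer, arXiv:2607.05286.

[8] Y. Ashida, R. Schmidt, L. Tarruell, and E. Demler, Phys. Rev. B **97**, 060302(R) (2018); S. I. Mistakidis et al., arXiv:2204.10960; O. Hryhorchak and V. Pastukhov, arXiv:2609.28180.

[9] T. D. Lee, Phys. Rev. **95**, 1329 (1954).

[10] B. S. Shastry and D. C. Mattis, Phys. Rev. B **24**, 5340 (1981).

[11] X.-L. Yu and B. Liu, arXiv:2101.08474.

[12] S. Weinberg, Phys. Rev. **137**, B672 (1965); M. Klaus and B. Simon, Ann. Phys. **130**, 251 (1980).

[13] V. Efimov, Phys. Lett. B **33**, 563 (1970); Y. Nishida, Y. Kato, and C. D. Batista, Nat. Phys. **9**, 93 (2013).

[14] L. Gross, J. Funct. Anal. **10**, 52 (1972).

[15] J. Lőrinczi, F. Hiroshima, and V. Betz, *Feynman-Kac-Type Theorems and Gibbs Measures on Path Space* (de Gruyter, 2011).

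[16] X. Bressaud, R. Fernández, and A. Galves, Electron. J. Probab. **4**, no. 3 (1999).

[17] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[18] H. Spohn, Ann. Phys. **175**, 278 (1987); K. Myśliwy and R. Seiringer, J. Stat. Phys. **186**, 5 (2022).

[19] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[20] X. Li et al., Phys. Rev. Lett. **114**, 255301 (2015).
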